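\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lipschitz regularity of almost minimizers\\ by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
David and Toro proved that almost minimizers of
\begin{equation*}
J(u)=\int_\Omega |\nabla u|^2+q_+^2\,\chi_{\{u>0\}}+q_-^2\,\chi_{\{u<0\}},
\qquad q_\pm\in L^\infty(\Omega),
\end{equation*}
are locally Lipschitz. We give a short, elementary proof that treats one and two phases together. It uses no monotonicity formula, no eigenvalue inequality on the sphere, and no regularity of the free boundary. The main step is the bound $u^+(x)\,u^-(y)\le C|x-y|^2$, which we derive from an approximate mean value property by doubling the variables.
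\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $q_+,q_-\in L^\infty(\Omega)$. Our subject is the interior regularity of functions that almost minimize
\begin{equation}\label{1.1}
J(u)=\int_\Omega |\nabla u|^2+q_+^2\,\chi_{\{u>0\}}+q_-^2\,\chi_{\{u<0\}},
\end{equation}
or the one-phase functional $J^+$, for which $q_-=0$ and $u\geq0$.

Alt and Caffarelli \cite{AC} showed that one-phase minimizers are locally Lipschitz. Alt, Caffarelli and Friedman \cite{ACF} did the same for two phases. For this they introduced their monotonicity formula, which in higher dimensions rests on the Friedland--Hayman inequality \cite{FH}.

David and Toro extended both results to almost minimizers \cite[Theorems 5.1 and 8.1]{DT}. Their proof distinguishes several cases at each scale, and for two phases it needs an almost monotone version of the formula of \cite{ACF}. The same plan is followed for variable coefficients in \cite{DESVGT}. De Silva and Savin \cite{DS2} found a shorter proof for one phase, in which the sign condition $u\ge0$ is essential. Two-phase Lipschitz bounds that avoid the monotonicity formula were obtained for minimizers with constant weights in \cite{DK} and for viscosity solutions in \cite{DS1}. These go through the $C^{1,\gamma}$ regularity of flat free boundaries, which is not available when $q_\pm$ are merely bounded.

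\medskip
We use the definition of \cite{DT}. Fix $\kappa>0$ and $\alpha\in(0,1]$, and write $J_{x,r}$ for the integral in \eqref{1.1} taken over the open ball $B(x,r)$. A function $u\in W^{1,2}_{\rm loc}(\Omega)$ is an \emph{almost minimizer for $J$ in $\Omega$} if
\begin{equation}\label{1.2}
J_{x,r}(u)\le(1+\kappa r^\alpha)\,J_{x,r}(v)
\end{equation}
whenever $\overline B(x,r)\subset\Omega$ and $v\in u+W^{1,2}_0(B(x,r))$. An almost minimizer for $J^+$ is a nonnegative almost minimizer for $J$ with $q_-=0$, so $J^+$ needs no separate treatment.

We shall reprove that all such functions are locally Lipschitz, with a bound that is linear in $\|\nabla u\|_{L^2}$ and $\|q_\pm\|_\infty$; see Theorem \ref{thm4.1}. The only competitor we use is the harmonic extension, and the only facts we take for granted are textbook properties of harmonic and Sobolev functions. Write $u^\pm=\max(\pm u,0)$. The monotonicity formula is replaced by the pointwise inequality
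\begin{equation}\label{1.3}
u^+(x)\,u^-(y)\le C|x-y|^2 .
\end{equation}

To prove \eqref{1.3} we double the variables and compare with a strictly concave function of $|x-y|$. This is the method of Ishii and Lions \cite{IL}. The two points are moved as mirror images of each other, as in the reflection coupling of Lindvall and Rogers \cite{LR}; see \cite{PP} for the relation between the two methods, and \cite{LP} for their use with mean value identities in place of equations. Ara\'ujo, Teixeira and Urbano \cite{ATU} have already used the Ishii--Lions method as a substitute for a monotonicity formula, in a two-phase problem for the infinity Laplacian. The idea of running a touching argument for almost minimizers at a positive scale appears in \cite{DS2}. What we have not found in earlier work is the application of the method to the geometric mean $\sqrt{u^+(x)u^-(y)}$ instead of the difference $u(x)-u(y)$. With this choice both contact points automatically lie off the zero set, so the free boundary never has to be examined.

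\medskip
In Section 2 we compare $u$ with its harmonic extensions and obtain approximate mean value properties. In Section 3 we deduce \eqref{1.3}. In Section 4 we show that $u$ grows at most linearly away from its zeros, and conclude.

\section{Almost minimizers almost have the mean value property}

Call $u$ a \emph{normalized} almost minimizer if it is an almost minimizer for $J$ in $B(0,2)$ and
\begin{equation}\label{2.1}
\|q_\pm\|_\infty\le1,\qquad \int_{B(0,2)}|\nabla u|^2\le1 .
\end{equation}
The general case will be reduced to this one by scaling. From now on $\beta=\alpha/3$, and $C$ denotes constants that depend only on $n$, $\kappa$ and $\alpha$, unless we say otherwise.

For $x\in B(0,1)$ and $0<r\le1$, let $u^*$ be the harmonic function in $B(x,r)$ such that $u-u^*\in W^{1,2}_0(B(x,r))$, and put
\begin{equation}\label{2.2}
\omega(x,r)=\Big(\fint_{B(x,r)}|\nabla u|^2\Big)^{1/2},
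\qquad
E(x,r)=\Big(\fint_{B(x,r)}|\nabla u-\nabla u^*|^2\Big)^{1/2}.
\end{equation}
The first lemma is the comparison that opens Sections 2 and 3 of \cite{DT}. We include its proof.

\begin{lemma}\label{lem2.1}
Let $u$ be a normalized almost minimizer, $x\in B(0,1)$, and $0<r\le1$. Then
\begin{equation}\label{2.3}
\omega(x,r)\le C\log(2/r)\quad\text{and}\quad E(x,r)\le C .
\end{equation}
If $u>0$ almost everywhere in $B(x,r)$, or $u<0$ almost everywhere in $B(x,r)$, then
\begin{equation}\label{2.4}
E(x,r)\le Cr^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Set $Q(v)=\fint_{B(x,r)}\big(q_+^2\chi_{\{v>0\}}+q_-^2\chi_{\{v<0\}}\big)\in[0,1]$. Since $\nabla u^*$ and $\nabla u-\nabla u^*$ are orthogonal in $L^2(B(x,r))$, we have $\fint_{B(x,r)}|\nabla u^*|^2=\omega(x,r)^2-E(x,r)^2$. So \eqref{1.2} with $v=u^*$ gives
\begin{equation}\label{2.5}
E(x,r)^2\le\kappa r^\alpha\big(\omega(x,r)^2+1\big)+Q(u^*)-Q(u).
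\end{equation}
The function $|\nabla u^*|^2$ is subharmonic, so its average on $B(x,r/2)$ is at most $\omega(x,r)^2$. By the triangle inequality and \eqref{2.5},
\begin{equation}\label{2.6}
\omega(x,r/2)\le\omega(x,r)+2^{n/2}E(x,r)\le(1+Cr^{\alpha/2})\,\omega(x,r)+C .
\end{equation}
We iterate this, starting from any $s\in(1/2,1]$, where $\omega(x,s)\le C$ by \eqref{2.1}. Since $\prod_{j\geq0}(1+C2^{-j\alpha/2})$ converges, we get $\omega(x,2^{-j}s)\le C(1+j)$. This is the first half of \eqref{2.3}.

Now \eqref{2.5} becomes $E(x,r)^2\le Cr^{2\beta}+Q(u^*)-Q(u)$, which gives the second half. If $u>0$ almost everywhere in $B(x,r)$, then $u^*\ge0$ by the maximum principle. Hence $Q(u^*)\le\fint_{B(x,r)} q_+^2=Q(u)$, and \eqref{2.4} follows. The case $u<0$ is symmetric.
\end{proof}

For $x\in B(0,1)$ and $0<r\le1$, set
\begin{equation}\label{2.7}
u_r(x)=\fint_{B(x,r)}u .
\end{equation}
The function $u_r$ is $C^1$, and $\nabla u_r(x)=\fint_{B(x,r)}\nabla u$. In particular $|\nabla u_r(x)|\le\omega(x,r)$.

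\begin{theorem}\label{thm2.1}
Let $u$ be a normalized almost minimizer. After modification on a null set, $u$ is continuous in $B(0,1)$, and
\begin{align}
|u(x)-u_r(x)|&\le Cr &&\text{for } x\in B(0,1),\ 0<r\le1,\label{2.8}\\
|u(x)-u(y)|&\le C|x-y|\log\frac{2}{|x-y|} &&\text{for distinct } x,y\in B(0,1/2).\label{2.9}
\end{align}
If $B(x,r)\subset B(0,1)$ contains no zero of $u$, then
\begin{equation}\label{2.10}
|u(x)-u_r(x)|\le Cr^{1+\beta},
\end{equation}
and, if in addition $x$ is a Lebesgue point of $\nabla u$,
\begin{equation}\label{2.11}
|\nabla u(x)-\nabla u_r(x)|\le Cr^{\beta}.
\end{equation}
\end{theorem}

\begin{proof}
The harmonic function $u^*$ has the same average on $B(x,r/2)$ as on $B(x,r)$, and so does $\nabla u^*$. Using Poincar\'e's inequality for $u-u^*$ in the first line, we obtain
\begin{align}
|u_{r/2}(x)-u_r(x)|&\le C\fint_{B(x,r)}|u-u^*|\le Cr\,E(x,r),\label{2.12}\\
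|\nabla u_{r/2}(x)-\nabla u_r(x)|&\le C\fint_{B(x,r)}|\nabla u-\nabla u^*|\le C\,E(x,r).\label{2.13}
\end{align}
Sum \eqref{2.12} over the radii $2^{-j}r$, $j\geq0$, and use $E\le C$. We find that the continuous functions $u_{2^{-j}r}$ converge uniformly in $B(0,1)$, to a limit within $Cr$ of $u_r$. The limit equals $u$ almost everywhere, which proves continuity and \eqref{2.8}.

For \eqref{2.9}, take $r=|x-y|$, apply \eqref{2.8} at $x$ and at $y$, and use $|\nabla u_r|\le C\log(2/r)$ on the segment $[x,y]$.

Finally, if $u$ has no zero in $B(x,r)$, then it has constant sign there, and \eqref{2.4} holds for all the balls $B(x,2^{-j}r)$. Summing \eqref{2.12} and \eqref{2.13} over these balls gives \eqref{2.10} and \eqref{2.11}.
\end{proof}

\section{The two phases cannot both be large}

\begin{theorem}\label{thm3.1}
If $u$ is a normalized almost minimizer, then
\begin{equation}\label{3.1}
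u^+(x)\,u^-(y)\le C|x-y|^2\quad\text{for } x,y\in B(0,1/8).
\end{equation}
\end{theorem}

\noindent{\bf Remark 3.1.} The following computation is not used in the proof, but it explains it. Let $v$ be continuous, and harmonic off its zero set, and let $\varphi>0$ satisfy $\varphi''<0$. Suppose that
\[
\log v^+(x)+\log v^-(y)-2\log\varphi(|x-y|)
\]
has a local maximum at a pair with $v(x)>0>v(y)$. At that pair both $\nabla\log v^+(x)$ and $\nabla\log v^-(y)$ have length $2|\varphi'/\varphi|$, and by harmonicity $\Delta\log v^\pm=-|\nabla\log v^\pm|^2$. Move the pair to $(x+h,y+Rh)$, where $R$ is the reflection across $(x-y)^\perp$. The Laplacian in $h$ at $h=0$ is
\[
-8(\varphi'/\varphi)^2-8(\log\varphi)''=-8\varphi''/\varphi>0,
\]
which is impossible at a maximum. The next lemma carries out this argument with averages on a small ball in place of the Laplacian.

\begin{lemma}\label{lem3.1}
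Let $0<\eps\le1/4$, and let $v:\R^n\to\R$ vanish outside $B(0,1/4)$. Suppose that
\begin{equation}\label{3.2}
|v(x)-v(y)|\le|x-y|^{1-\eps}\quad\text{for } x,y\in\R^n,
\end{equation}
and that
\begin{equation}\label{3.3}
\Big|v(x)-\fint_{B(x,r)}v\Big|\le r^{1+7\eps}
\quad\text{whenever $v$ has no zero in $B(x,r)$.}
\end{equation}
Then $v^+(x)\,v^-(y)\le C(n,\eps)\,|x-y|^2$ for all $x,y\in\R^n$.
\end{lemma}

\begin{proof}
In this proof $C$ and the constants in $O(\cdot)$ are absolute. Let $L\ge2$, and let $m$ be the maximum of
\[
\sqrt{v^+(x)\,v^-(y)}-L\big(2|x-y|-|x-y|^{1+\eps}\big)
\]
over $x,y\in\overline B(0,1/2)$. If $m\le0$, the conclusion holds with the constant $4L^2$. So we assume that $m>0$, and show that this forces $L\le C(n+2)/\eps$.

Set $\varphi(t)=m+L(2t-t^{1+\eps})$ for $0\le t\le1$. Then $\varphi(t)> Lt$, and
\begin{equation}\label{3.4}
v^+(x')\,v^-(y')\le\varphi(|x'-y'|)^2\quad\text{for } x',y'\in\overline B(0,1/2),
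\end{equation}
with equality at some pair $(x,y)$. Since $\varphi>0$, the numbers $a=v(x)$ and $b=-v(y)$ are positive. Hence $x$ and $y$ are distinct points of $B(0,1/4)$. Put $d=|x-y|<1/2$ and $\tau=d^\eps$. By \eqref{3.2},
\begin{equation}\label{3.5}
Ld\le\varphi(d)=\sqrt{ab}\le a+b\le d/\tau .
\end{equation}
In particular $ab\ge d^2$ and $a,b\le d/\tau$, so that
\begin{equation}\label{3.6}
\tau\le1/L\le1/2\quad\text{and}\quad a,b\ge\tau d .
\end{equation}

Now we move the two points. Let $e=(x-y)/d$. For $h$ in the ball $B=B(0,\tau^3)\subset B(0,1/8)$, write $s=\langle h,e\rangle$ and $Rh=h-2se$, and set
\begin{equation}\label{3.7}
f(h)=\frac{v(x+dh)}{v(x)},\qquad g(h)=\frac{v(y+dRh)}{v(y)}.
\end{equation}
By \eqref{3.2}, each numerator differs from its denominator by at most $(\tau^3d)^{1-\eps}=\tau^{2-3\eps}d<\tau d$. So $f$ and $g$ are positive on $B$, by \eqref{3.6}. Thus \eqref{3.3} applies to $B(x,\tau^3d)$ and $B(y,\tau^3d)$, with the error $(\tau^3d)^{1+7\eps}\le\tau^{10}d$. Since $R$ is a linear isometry and $a,b\geq\tau d$,
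\begin{equation}\label{3.8}
\fint_B(f+g)\ge2-2\tau^9 .
\end{equation}

Next we bound $f+g$ from above. Set $\psi(t)=\varphi(td)/\varphi(d)$ for $1/2\le t\le3/2$, and
\[
F=\psi(|e+h|)^2,\qquad G=\psi(1+2s).
\]
Apply \eqref{3.4} to the three pairs $(x+dh,y)$, $(x,y+dRh)$ and $(x+dh,y+dRh)$. The corresponding distances are $d|e+h|$, $d|e-Rh|=d|e+h|$, and $d(1+2s)$. After division by $ab=\varphi(d)^2$ we get
\begin{equation}\label{3.9}
f\le F,\qquad g\le F,\qquad fg\le G^2 .
\end{equation}
Therefore $0\le(F-f)(F-g)\le F^2-F(f+g)+G^2$, that is,
\begin{equation}\label{3.10}
f+g\le 2G+\frac{(F-G)^2}{F}.
\end{equation}

It remains to expand $F$ and $G$. By \eqref{3.5}, $\lambda=Ld/\varphi(d)$ lies in $[\tau,1]$. We have $\psi(1)=1$, $\psi'(t)=\lambda\big(2-(1+\eps)\tau t^\eps\big)$, and $\psi''(t)=-\lambda\eps(1+\eps)\tau t^{\eps-1}$. Hence
\begin{equation}\label{3.11}
0\le\psi'\le2\quad\text{and}\quad -1\le\psi''\le-\eps\tau^2/2\quad\text{on }[1/2,3/2].
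\end{equation}
In particular $F\ge(3/4)^2$. Since $|e+h|=1+s+O(|h|^2)$, both $F$ and $G$ are equal to $1+2\psi'(1)s+O(|h|^2)$. So the last term of \eqref{3.10} is at most $C|h|^4\le C\tau^{12}$. By Taylor's formula and the upper bound for $\psi''$,
\[
G\le1+2\psi'(1)s-\eps\tau^2s^2 .
\]
We average \eqref{3.10} over $B$, where $\fint_Bs=0$ and $\fint_Bs^2=\tau^6/(n+2)$, and find that
\begin{equation}\label{3.12}
\fint_B(f+g)\le2-\frac{2\eps}{n+2}\,\tau^8+C\tau^{12}.
\end{equation}
Together, \eqref{3.8} and \eqref{3.12} give $\eps/(n+2)\le C\tau\le C/L$, as announced. For any larger $L$ we must have $m\le0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
We may assume that $u$ has a zero in $B(0,1/8)$, since otherwise the left side of \eqref{3.1} vanishes. Then $|u|\le C$ on $B(0,1/2)$, by \eqref{2.9}. Fix $\eta\in C_c^\infty(B(0,1/4))$ with $\eta=1$ on $B(0,1/8)$, extend $\eta u$ by zero to $\R^n$, and take $\eps=\beta/7$. By \eqref{2.9}, $\eta u$ satisfies \eqref{3.2} up to a factor $C$.

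Suppose that $\eta u$ has no zero in $B(x,r)$. Then $B(x,r)\subset B(0,1/4)$, and $u$ has no zero there either. Write
\[
\eta u-\eta(x)u(x)=\eta(x)\big(u-u(x)\big)+u(x)\big(\eta-\eta(x)\big)+\big(\eta-\eta(x)\big)\big(u-u(x)\big).
\]
The averages of the three terms on $B(x,r)$ are bounded in absolute value by $Cr^{1+\beta}$, $Cr^2$ and $Cr^2\log(2/r)$. This follows from \eqref{2.10}, Taylor's formula for $\eta$, and \eqref{2.9}, respectively. So $\eta u$ also satisfies \eqref{3.3} up to a factor $C$. Lemma \ref{lem3.1} applies to $v=\eta u/C$ and gives \eqref{3.1}.
\end{proof}

\section{Almost minimizers have locally bounded gradients}

We can now prove the theorem of David and Toro.

\begin{theorem}\label{thm4.1}
Every almost minimizer $u$ for $J$ or $J^+$ in $\Omega$ is locally Lipschitz in $\Omega$. More precisely, if $0<r_0\le1$ and $B(x_0,2r_0)\subset\Omega$, then for $x,y\in B(x_0,r_0)$,
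\begin{equation}\label{4.1}
|u(x)-u(y)|\le C\bigg[\Big(\fint_{B(x_0,2r_0)}|\nabla u|^2\Big)^{1/2}+\|q_+\|_\infty+\|q_-\|_\infty\bigg]\,|x-y|,
\end{equation}
where $C$ depends only on $n$, $\kappa$ and $\alpha$.
\end{theorem}

As in the argument of \cite{ACF} for minimizers, we combine a bound on the difference of the two phases with a bound on their product.

\begin{lemma}\label{lem4.1}
Let $u$ be a normalized almost minimizer. If $u(z)=0$ and $B(z,r)\subset B(0,1/8)$, then $|u|\le Cr$ on $\overline B(z,r/2)$.
\end{lemma}

\begin{proof}
Set $A_\pm=\fint_{B(z,r)}u^\pm$. Then $|A_+-A_-|=|u_r(z)|\le Cr$ by \eqref{2.8}, and $A_+A_-\le Cr^2$ by \eqref{3.1}. Hence
\begin{equation}\label{4.2}
\Big(\fint_{B(z,r)}|u|\Big)^2=(A_+-A_-)^2+4A_+A_-\le Cr^2 .
\end{equation}
For $y\in\overline B(z,r/2)$, \eqref{2.8} now gives
$|u(y)|\le|u_{r/2}(y)|+Cr\le2^n\fint_{B(z,r)}|u|+Cr\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
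Suppose first that $u$ is normalized. We claim that
\begin{equation}\label{4.3}
|\nabla u|\le C\quad\text{almost everywhere in }B(0,1/50).
\end{equation}
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, it is enough to consider a Lebesgue point $x\in B(0,1/50)$ of $\nabla u$ with $u(x)\ne0$. Let $r$ be the largest radius in $(0,1/50]$ such that $u$ has no zero in $B(x,r)$. By \eqref{2.11}, we only have to bound $\nabla u_r(x)$.

If $r=1/50$, then $|\nabla u_r(x)|\le\omega(x,r)\le C$. Otherwise $u(z)=0$ for some $z\in\partial B(x,r)$. Lemma \ref{lem4.1} applies to $B(z,4r)\subset B(0,6/50)\subset B(0,1/8)$, and shows that $|u|\le Cr$ on $\overline B(x,r)\subset\overline B(z,2r)$. By the divergence theorem,
\begin{equation}\label{4.4}
|\nabla u_r(x)|=\Big|\fint_{B(x,r)}\nabla u\Big|\le\frac nr\,\sup_{\partial B(x,r)}|u|\le C .
\end{equation}
This proves \eqref{4.3}.

In the general case, put $\rho=r_0/2$ and
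\[
\Lambda=\Big(\rho^{-n}\int_{B(x_0,2r_0)}|\nabla u|^2\Big)^{1/2}+\|q_+\|_\infty+\|q_-\|_\infty .
\]
We may assume that $0<\Lambda<\infty$. For $x_1\in B(x_0,r_0)$, consider $\widetilde u(y)=u(x_1+\rho y)/(\Lambda\rho)$ on $B(0,2)$, with the weights $q_\pm(x_1+\rho y)/\Lambda$. This change of variables multiplies both sides of \eqref{1.2} by $\Lambda^{-2}\rho^{-n}$, and replaces $\kappa$ with $\kappa\rho^\alpha\le\kappa$. So $\widetilde u$ is a normalized almost minimizer. By Theorem \ref{thm2.1} and \eqref{4.3}, $u$ is continuous in $B(x_1,\rho/50)$ and $|\nabla u|\le C\Lambda$ almost everywhere there. Since $x_1$ is an arbitrary point of the convex set $B(x_0,r_0)$, \eqref{4.1} follows. Its right side is finite whenever $\overline B(x_0,2r_0)\subset\Omega$, so $u$ is locally Lipschitz in $\Omega$.
\end{proof}

\begin{thebibliography}{DESVGT}

\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

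\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem[ATU]{ATU} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{On a two-phase free boundary problem ruled by the infinity Laplacian}, arXiv:1812.04782.

\bibitem[DESVGT]{DESVGT} G. David, M. Engelstein, M. Smit Vega Garcia and T. Toro, \emph{Regularity for almost-minimizers of variable coefficient Bernoulli-type functionals}, arXiv:1909.05043.

\bibitem[DT]{DT} G. David and T. Toro, \emph{Regularity of almost minimizers with free boundary}, Calc. Var. Partial Differential Equations 54 (2015), 455--524; arXiv:1306.2704.

\bibitem[DS1]{DS1} D. De Silva and O. Savin, \emph{Lipschitz regularity of solutions to two-phase free boundary problems}, Int. Math. Res. Not. (2019).

\bibitem[DS2]{DS2} D. De Silva and O. Savin, \emph{Almost minimizers of the one-phase free boundary problem}, arXiv:1901.02007.

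\bibitem[DK]{DK} S. Dipierro and A. L. Karakhanyan, \emph{Stratification of free boundary points for a two-phase variational problem}, arXiv:1508.07447.

\bibitem[FH]{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[LR]{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem[LP]{LP} H. Luiro and M. Parviainen, \emph{Regularity for nonlinear stochastic games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1435--1456.

\bibitem[PP]{PP} A. Porretta and E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, arXiv:1111.1748.

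\end{thebibliography}

\end{document}
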